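\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\A}{{\mathcal A}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Inverse backscattering problems in viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a traction-free cavity in a three-dimensional viscoelastic solid from backscattering (pulse-echo) data. The solid obeys a Kelvin--Voigt, Zener or general Prony law with a frequency-dependent Poisson ratio. We prove that the backscattering amplitudes on any interval of frequencies and any open set of directions determine an arbitrary smooth cavity, which need be neither convex nor connected. If the shear and bulk viscosities are positive, the moduli of the amplitudes already determine the cavity, including its position. The proof continues the data around the branch points of the two wave numbers. A combination of the four branches has rank one at low frequency and yields the static response to hydrostatic tension. For solids without attenuation we show that two given cavities are distinguished for all Poisson ratios outside a discrete set.

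\vspace{.2in} {\bf Keywords:} Inverse backscattering, viscoelasticity, cavity, uniqueness, phaseless data.
\end{abstract}

\section{Introduction}

Consider a homogeneous isotropic solid of density $\rho>0$ which occupies the exterior $D^e:=\R^3\setminus\overline D$ of a cavity $D$. By a \emph{cavity} we mean a nonempty bounded open set with $C^\infty$ boundary such that $D^e$ is connected. A displacement field $u(x)e^{zt}$, with $z=-i\omega$ at the frequency $\omega>0$, satisfies
\begin{equation}\label{model}
\divv\big(2\mu(z)\dev e(u)+K(z)(\divv u)I\big)=\rho z^2u\quad\mbox{in }D^e,
\end{equation}
and its traction vanishes on $\partial D$. Here $e(u)$ is the symmetric gradient and $\dev$ denotes the trace-free part. The shear and bulk moduli are known and have the standard form
\begin{equation}\label{prony}
\mu(z)=\mu_0+\eta_\mu z+\sum_{l=1}^L\frac{\mu_l\,z}{z+\alpha_l},\qquad
K(z)=K_0+\eta_K z+\sum_{l=1}^L\frac{K_l\,z}{z+\alpha_l},
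\end{equation}
where $\mu_0,K_0,\alpha_l>0$ and the other coefficients are nonnegative. Except in Corollary \ref{cor:lossless}, we assume that
\begin{equation}\label{A}
\mbox{neither $\mu$ nor $K/\mu$ is a constant function.}
\end{equation}
Thus shear waves are attenuated, and the Poisson ratio varies with the frequency. For a Kelvin--Voigt solid ($L=0$) this means that $\eta_\mu>0$ and $\eta_\mu/\mu_0\ne\eta_K/K_0$. The attenuation may be arbitrarily weak.

Put $m:=K+4\mu/3$, $\kappa_p:=z\sqrt{\rho/m}$ and $\kappa_s:=z\sqrt{\rho/\mu}$. A remote transducer in the direction $\theta\in\Sp$ generates the plane waves
\begin{equation}\label{plane}
v_p=\theta\,e^{\kappa_p\theta\cdot x},\qquad v_s=a\,e^{\kappa_s\theta\cdot x}\quad(a\in\Sp,\ a\cdot\theta=0).
\end{equation}
The scattered field belongs to $H^1(D^e)^3$. Its curl-free and divergence-free parts behave like
$$
\frac{e^{-\kappa_\alpha|x|}}{4\pi|x|}\Big(u^\infty_\alpha\big(x/|x|\big)+O(|x|^{-1})\Big),\qquad |x|\to\infty,
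$$
with $\alpha=p$ and $\alpha=s$, respectively. The transducer records the \emph{backscattering amplitudes}
$$
b_p(z,\theta):=\frac{m}{\mu}\,\theta\cdot u_p^\infty(\theta)\quad\mbox{for the wave }v_p,\qquad
b_s(z,\theta,a):=a\cdot u_s^\infty(\theta)\quad\mbox{for the wave }v_s.
$$
The known factor $m/\mu$ is only a normalization. We ask whether these echoes determine $D$. This is the uniqueness question behind ultrasonic pulse-echo testing.

The inverse backscattering problem for obstacles goes back to Keller \cite{Keller} and Majda \cite{Majda}, who treated convex bodies at high frequency. For acoustic waves we refer to Kress \& Rundell \cite{KR} for a local result near a disk, Christiansen \cite{Chr} for classes of analytic obstacles, Shin \cite{Shin} for balls and phaseless data, and Li, Liu \& Shi \cite{LLS} and Li \& Liu \cite{LL} for convex obstacles. A recent account is given by Liu \cite{Liu}. Hu, Zhang, Zheng \& Zou \cite{HZZZ} recovered the convex support of a potential, and Hanke, Hyv\"onen \& Reusswig \cite{HHR} solved a planar electrostatic version of the problem. In elasticity, uniqueness is known for general obstacles when source and receiver directions vary independently (see H\"ahner \& Hsiao \cite{HH}), and for traction-free polygons with one incident wave (see Hu, Rana \& Vashisth \cite{HRV}). The above results for backscattered waves rest on linearization, special shapes or high-frequency asymptotics, and they do not reach the hidden parts of a general boundary. We know of no uniqueness theorem for backscattering by a traction-free obstacle of general shape in $\R^3$, with or without phase information.

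In this paper no restriction is placed on the shape, size or topology of the cavity. We prove the following results.
\begin{description}
\item[(i)] Uniqueness from amplitudes. The values of $b_p$ and $b_s$ on an interval of frequencies and an open set of directions determine $D$; see Theorem \ref{th:amp}. Under \eqref{A}, analytic continuation changes the signs of $\kappa_p$ and $\kappa_s$ independently. We combine the four resulting amplitudes so that their low-frequency limit is the square of a linear functional, and test this functional on complex exponentials of Calder\'on type \cite{Cal}.
\item[(ii)] Solids without attenuation. Two distinct cavities have different amplitudes for all Poisson ratios outside a discrete set, which may depend on the pair; see Corollary \ref{cor:lossless}. We do not prove uniqueness for one prescribed lossless material.
\item[(iii)] Uniqueness from intensities. If $\eta_\mu,\eta_K>0$, then $|b_p|$ and $|b_s|$ determine $D$; see Theorem \ref{th:int}. No reference scatterer or superposition of waves is needed, and no translation ambiguity remains.
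\end{description}

Section \ref{sec:pre} treats the direct problem. Amplitudes and intensities are considered in Sections \ref{sec:amp} and \ref{sec:int}. One geometric lemma and three lemmas of elastostatics are proved in the appendix, Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

The products $a\cdot b$ and $A:B$ are bilinear, and $\langle f,g\rangle:=\int_{\partial D}f\cdot g\,ds$. The normal $\nu$ points out of $D$. The superscripts $+$ and $-$ indicate traces from $D^e$ and from $D$. Set
$$
\kappa:=\kappa_s,\qquad c:=\sqrt\mu/\sqrt m,\qquad \beta:=c^2,
$$
so that $\kappa_p=c\kappa$. After division by $\mu$, the system \eqref{model} becomes
\begin{equation}\label{lame}
\divv\sigma(u)=\kappa^2u,\qquad \sigma(u):=2\dev e(u)+\Big(\frac1\beta-\frac43\Big)(\divv u)I .
\end{equation}
We write $Nu:=\sigma(u)\nu$ and
$$
E_\Omega(u,w):=\int_\Omega\big(\sigma(u):\nabla w+\kappa^2u\cdot w\big)\,dx .
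$$
For $\re z\ge0$ we have $\re\mu>0$ and $\re K>0$, whence $\beta\ne0,\pm1$. There we take principal square roots. If moreover $z\neq0$, then \eqref{prony} and \eqref{A} give
\begin{equation}\label{passive}
\re(\mu/z)>0,\qquad \re(m/z)>0,\qquad \re(K/z)\ge0,
\end{equation}
and hence $\re\kappa_p>0$ and $\re\kappa_s>0$. Note also that $\beta_0:=\beta(0)\in(0,3/4)$.

It is useful to regard $(\kappa,c)$ as independent complex parameters. The system \eqref{lame} has the fundamental tensor
$$
\Gamma_{\kappa,c}=\Phi_\kappa I-\kappa^{-2}\nabla^2(\Phi_\kappa-\Phi_{c\kappa}),\qquad \Phi_\kappa(x):=\frac{e^{-\kappa|x|}}{4\pi|x|},
$$
where $\nabla^2$ is the Hessian. Expanding the exponentials, we obtain
\begin{equation}\label{series}
\Gamma_{\kappa,c}=\frac1{4\pi}\sum_{n\ge0}(-\kappa)^n\big(A_n+c^{n+2}B_n\big),\quad
B_n:=\frac{\nabla^2|x|^{n+1}}{(n+2)!},\quad A_n:=\frac{|x|^{n-1}}{n!}I-B_n .
\end{equation}
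The single layer potential $S\varphi(x):=\int_{\partial D}\Gamma_{\kappa,c}(x-y)\varphi(y)\,ds(y)$ is continuous across $\partial D$, and $N^-S\varphi-N^+S\varphi=\varphi$; see \cite{Kup}. Define $\A(\kappa,c):=-N^+S$ on $L^2(\partial D)^3$.

\begin{lemma}\label{lem:A}
For $\kappa\in\C$, $c\ne0$ and $c^4\ne1$, the operators $\A(\kappa,c)$ form a holomorphic family of elliptic operators of order zero and index zero. For $\re z\ge0$ the operator $\A(\kappa(z),c(z))$ is invertible.
\end{lemma}

\begin{proof}
With $d=x-y$ and $\nu=\nu(x)$, the traction of the term $n=0$ in \eqref{series} is
$$
\beta\,\frac{\nu d^\top-d\nu^\top}{4\pi|d|^3}-\frac{d\cdot\nu}{4\pi|d|^3}\Big(\beta I+3(1-\beta)\frac{dd^\top}{|d|^2}\Big).
$$
The second part is weakly singular on $\partial D$. The terms $n\geq1$ contribute a bounded kernel which is holomorphic in $(\kappa,c)$. The first part has the principal symbol $-\frac{i\beta}2(\nu\xi^\top-\xi\nu^\top)$ at a unit cotangent vector $\xi$; cf.\ \cite{AKM}. Thus the principal symbol of $\A$ has the eigenvalues $1/2$ and $(1\pm\beta)/2$. It is invertible for $\beta\neq\pm1$, and deforming $\beta$ to $0$ shows that the index vanishes.

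Let $\A\varphi=0$ and $u=S\varphi$. Then $\varphi$ is smooth and $E_{D^e}(u,\overline u)=0$. If $z=0$, then $e(u)=0$, and the decay of $u$ gives $u=0$ in $D^e$. If $z\ne0$, we multiply by $\mu/z$ and take real parts. Since $\mu\kappa^2/z=\rho z$, \eqref{passive} yields $\dev e(u)=0$. Hence $u$ is a conformal Killing field, and in particular a polynomial. A polynomial solution of \eqref{lame} with $\kappa\ne0$ vanishes. In both cases $u=0$ on $\partial D$, so that $E_D(u,\overline u)=0$. The same reasoning gives $u=0$ in $D$, and $\varphi=0$ by the jump relation.
\end{proof}

The same energy argument shows that the scattered field is unique. For an incident wave $v$ it is therefore $u=S\varphi$ with $\varphi=\A^{-1}Nv$. Whenever $\A(\kappa,c)$ is invertible we put
$$
T_{\kappa,c}(v):=\langle \A(\kappa,c)^{-1}Nv,\,v\rangle .
$$
The far-field patterns of $S\varphi$ are
$$
u_p^\infty(\theta)=\beta\,\theta\theta^\top\!\int_{\partial D}e^{\kappa_p\theta\cdot y}\varphi\,ds,\qquad
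u_s^\infty(\theta)=(I-\theta\theta^\top)\int_{\partial D}e^{\kappa_s\theta\cdot y}\varphi\,ds .
$$
Consequently,
\begin{equation}\label{bT}
b_\alpha=T_{\kappa(z),c(z)}(v_\alpha),\qquad\alpha=p,s .
\end{equation}
The amplitudes are thus holomorphic in $z$ near the half-plane $\re z\ge0$ and real analytic in $(\theta,a)$. They satisfy $b_\alpha(\overline z)=\overline{b_\alpha(z)}$. Since $\varphi=N^-u+Nv$, Betti's formula gives
\begin{equation}\label{energy}
T_{\kappa,c}(v)=E_D(v,v)+\langle Nv,u\rangle,\qquad
E_{D^e}(u,w)=\langle Nv,w\rangle\quad\mbox{for }w\in H^1(D^e)^3 .
\end{equation}
In particular $T_{\kappa,c}(v)=E_D(v,v)+E_{D^e}(u,u)$, and this also holds for $z=0$.

Let $h_D(\theta):=\sup_{x\in D}\theta\cdot x$. The next lemma is a version of Ikehata's enclosure method \cite{Ike}; see also \cite{HZZZ}.

\begin{lemma}\label{lem:hull}
For $z>0$ we have $b_\alpha>0$, and $(2\kappa_\alpha)^{-1}\log b_\alpha\to h_D(\theta)$ as $z\to+\infty$.
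\end{lemma}

\begin{proof}
The fields are real, so that $b_\alpha\ge\kappa^2\int_De^{2\kappa_\alpha\theta\cdot x}dx$. For $z\ge1$ we have $(Cz)^{-1}\le K/\mu\le Cz$ and $C^{-1}\sqrt z\le\kappa_\alpha\le Cz$. Korn's inequality and \eqref{energy} give
$$
\|u\|_{H^1(D^e)}^2\le Cz\,E_{D^e}(u,u)\le Cz\,\|Nv_\alpha\|_{L^2(\partial D)}\|u\|_{H^1(D^e)} .
$$
Hence $b_\alpha\le Cz^Ce^{2\kappa_\alpha h_D(\theta)}$. The two bounds imply the assertion.
\end{proof}

\section{Unique determination of cavities from amplitudes}\label{sec:amp}

Fix a nonempty open interval $\mathcal I\subset(0,\infty)$ and a nonempty open set $\Theta\subset\Sp$. Quantities associated with a cavity $D_j$ carry the index $j$.

\begin{theorem}[Uniqueness with backscattering amplitudes]\label{th:amp}
Assume \eqref{prony} and \eqref{A}. Let $D_1,D_2$ be cavities such that
$$
b^1_p(-i\omega,\theta)=b^2_p(-i\omega,\theta),\qquad b^1_s(-i\omega,\theta,a)=b^2_s(-i\omega,\theta,a)
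$$
for all $\omega\in\mathcal I$, $\theta\in\Theta$ and unit vectors $a\perp\theta$. Then $D_1=D_2$.
\end{theorem}

\subsection{Continuation in the frequency}

For small $z\ne0$, let $\mathcal V(z)$ be the set of the complex plane waves
$$
\xi e^{\xi\cdot x}\quad(\xi\cdot\xi=\beta\kappa^2)\qquad\mbox{and}\qquad ae^{\xi\cdot x}\quad(\xi\cdot\xi=\kappa^2,\ a\cdot\xi=0),
$$
where $\xi,a\in\C^3$. Neither this set nor the system \eqref{lame} depends on the signs of $\kappa$ and $c$.

\begin{lemma}\label{lem:cont}
Under the assumptions of Theorem \ref{th:amp}, we have for all small $z\ne0$ that
\begin{equation}\label{four}
T^1_{\varepsilon\kappa(z),\,\delta c(z)}(v)=T^2_{\varepsilon\kappa(z),\,\delta c(z)}(v),\qquad v\in\mathcal V(z),\quad\varepsilon,\delta\in\{\pm1\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the finite set consisting of the zeros and poles of $\mu$ and $m$ and the points where $\beta=\pm1$. Consider the four-sheeted covering of $\C\setminus Z$ given by
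$$
\mathcal R:=\{(z,\gamma,c):\ z\notin Z,\ \gamma^2=\rho/\mu(z),\ c^2=\mu(z)/m(z)\}.
$$
We claim that $\mathcal R$ is connected. Otherwise its monodromy group is a proper subgroup of the group $\{\pm1\}^2$ of sign changes. One of the algebraic functions $\gamma$, $c$, $\gamma c$ is then single-valued, hence rational. Call it $g$. Its square is one of $\rho/\mu$, $\mu/m$, $\rho/m$. Thus $g$ is real on the positive axis, hence on $\R$, and it is not constant by \eqref{A}. It must take a nonzero imaginary value at some nonreal point, where $g^2<0$. However, $\mu$ and $m$ map each of the open upper and lower half-planes into itself. So none of the three quotients is negative off the real axis. This proves the claim.

Put $\kappa=z\gamma$ on $\mathcal R$. By Lemma \ref{lem:A} and the analytic Fredholm theorem, $\A_j(\kappa,c)^{-1}$ is meromorphic on $\mathcal R$. It is holomorphic at the four points over $z=0$, since $\A_j(0,c)$ depends only on $c^2$. For $\theta\in\Theta$ and $y\in\R^3$, the difference $T^1_{\kappa,c}-T^2_{\kappa,c}$ evaluated at
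\begin{equation}\label{waves}
\theta e^{c\kappa\theta\cdot x}\qquad\mbox{or}\qquad(\theta\times y)e^{\kappa\theta\cdot x}
\end{equation}
is meromorphic on $\mathcal R$. By \eqref{bT} it vanishes on an arc, and hence everywhere. Near the points over $z=0$ it is also holomorphic in $y\in\C^3$ and in $\theta$ on the connected complex sphere $\theta\cdot\theta=1$, for which $\Theta$ is a set of uniqueness. It therefore vanishes for all such $y$ and $\theta$. As $T^j_{\kappa,c}$ is quadratic, this is \eqref{four}.
\end{proof}

\subsection{Low-frequency expansion}

In this subsection $z$ is small, $\kappa=\kappa(z)$ and $c=c(z)$. Note that $|\kappa|$ is comparable with $|z|$. Let $\Gamma^{ev}$ be the sum of the terms with even $n$ in \eqref{series}. Then
\begin{equation}\label{split}
\Gamma_{\varepsilon\kappa,\delta c}=\Gamma^{ev}+\varepsilon J^A+\varepsilon\delta J^B,
\end{equation}
where
$$
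J^A:=-\frac1{4\pi}\sum_{n\ \rm odd}\kappa^nA_n,\qquad J^B:=-\frac1{4\pi}\sum_{n\ \rm odd}\kappa^nc^{n+2}B_n .
$$
The four tensors in \eqref{split} are fundamental tensors of the same system. Hence so is $\Gamma^{ev}$, while the columns of $J^A$ and $J^B$ are entire solutions. We use the same letter for a smooth kernel and for the corresponding layer potential. Direct calculation gives
\begin{equation}\label{AB}
A_1=\frac23I,\quad B_1=\frac13I,\quad A_3=\frac{4|x|^2I-2xx^\top}{30},\quad B_3=\frac{|x|^2I+2xx^\top}{30}.
\end{equation}

Let $S^{ev}$ be the single layer potential with kernel $\Gamma^{ev}$. By Lemma \ref{lem:A}, the operator
$$
Q=Q_z:=(-N^+S^{ev})^{-1}N:\ C^1(\overline D)^3\to L^2(\partial D)^3
$$
is holomorphic near $z=0$. Let $v$ be an entire solution of \eqref{lame}. The field $w=v+S^{ev}Qv$ solves \eqref{lame} in $D$, and $N^-w=Qv$. The divergence theorem yields
\begin{equation}\label{force}
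\int_{\partial D}Qv\,ds=\kappa^2\int_Dw\,dx,\qquad \int_{\partial D}x\times Qv\,ds=\kappa^2\int_Dx\times w\,dx .
\end{equation}
If $(v',w')$ is a second such pair, Betti's formula gives $\langle Qv,w'\rangle=\langle Qv',w\rangle$. Since the kernel of $S^{ev}$ is symmetric, it follows that
\begin{equation}\label{recip}
\langle Qv,v'\rangle=\langle Qv',v\rangle .
\end{equation}

Denote by $\iota(x):=x$ the uniform dilatation, and define
$$
\ell_z(v):=\langle Q_zv,\iota\rangle,\qquad
W_z(v):=\frac{\pi}{\kappa^3}\sum_{\varepsilon,\delta=\pm1}\varepsilon\Big(\frac{9\delta}{c^5}-6\Big)T_{\varepsilon\kappa,\delta c}(v).
$$
The weights are chosen so that the five shear modes cancel.

\begin{lemma}\label{lem:rank}
There is a continuous quadratic form $H$ on $C^1(\overline D)^3$, independent of $z$, such that for small $z\neq0$ and all entire solutions $v$ of \eqref{lame},
\begin{equation}\label{rank}
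\big|W_z(v)-\ell_z(v)^2-\kappa^2H(v)\big|\le C|\kappa|^3\|v\|^2_{C^1(\overline D)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|v\|_{C^1(\overline D)}=1$, $\psi:=Qv$ and $J:=\varepsilon J^A+\varepsilon\delta J^B$. By \eqref{split}, the density $\varphi=\A(\varepsilon\kappa,\delta c)^{-1}Nv$ satisfies $\varphi=\psi+QJ\varphi$. The kernels $A_1,B_1$ are constant, and $Q$ annihilates constants. Hence $\|QJ\|=O(|\kappa|^3)$ and $\varphi=\psi+QJ\psi+O(|\kappa|^6)$. Applying \eqref{recip} with $v'=J\psi$, we find
$$
T_{\varepsilon\kappa,\delta c}(v)=\langle\psi,v\rangle+\varepsilon\langle\psi,J^A\psi\rangle+\varepsilon\delta\langle\psi,J^B\psi\rangle+O(|\kappa|^6).
$$
Summing over the signs, we obtain with $C_n:=6A_n-9c^{n-3}B_n$ that
\begin{equation}\label{Wexp}
W_z(v)=\kappa^{-2}\langle\psi,C_1\psi\rangle+\langle\psi,C_3\psi\rangle+\kappa^2\langle\psi,C_5\psi\rangle+O(|\kappa|^3).
\end{equation}
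By \eqref{AB}, $C_1=(4-3/\beta)I$ and $C_3=\frac12|x|^2I-xx^\top$. Introduce the moments
$$
F:=\int_{\partial D}\psi\,ds,\qquad M:=\int_{\partial D}\psi x^\top ds,\qquad G:=\int_{\partial D}x\times\psi\,ds .
$$
Then $\tr M=\ell_z(v)$ and $M:M-M:M^\top=G\cdot G$. Expanding $C_3(x-y)$ gives
\begin{align*}
\langle\psi,C_1\psi\rangle&=(4-3/\beta)\,F\cdot F,\\
\langle\psi,C_3\psi\rangle&=(\tr M)^2-G\cdot G+F\cdot\int_{\partial D}\big(|x|^2\psi-2(x\cdot\psi)x\big)\,ds .
\end{align*}
By \eqref{force}, $G=O(|\kappa|^2)$ and $F=\kappa^2f$ with $f:=\int_D(v+S^{ev}Qv)\,dx$. Thus \eqref{Wexp} reads $W_z(v)=\ell_z(v)^2+\kappa^2H_z(v)+O(|\kappa|^3)$, where
$$
H_z(v):=(4-3/\beta)f\cdot f+f\cdot\int_{\partial D}\big(|x|^2\psi-2(x\cdot\psi)x\big)\,ds+\langle\psi,C_5\psi\rangle .
$$
This formula defines a continuous quadratic form on all of $C^1(\overline D)^3$, which is holomorphic in $z$ near $0$. We take $H:=H_0$.
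\end{proof}

\subsection{Reduction to a static problem}

Let $S_{j,0}$ be the single layer potential on $\partial D_j$ at $z=0$. Set
$$
\varphi_j:=Q^j_0\iota,\qquad U_j:=\iota+S_{j,0}\varphi_j,\qquad \ell^j:=\ell^j_0 .
$$
Then $U_j$ is the static displacement around the traction-free cavity $D_j$ under hydrostatic tension at infinity. By \eqref{recip} and \eqref{energy},
\begin{equation}\label{ell}
\ell^j(v)=\int_{\partial D_j}\varphi_j\cdot v\,ds\quad\mbox{for entire static solutions }v,\qquad \ell^j(\iota)>0 .
\end{equation}
Let $\mathcal C:=\{\zeta\in\C^3:\zeta\cdot\zeta=0,\ \zeta_3\ne0\}$. For $\zeta\in\mathcal C$ and $a\cdot\zeta=0$, the fields $ae^{\zeta\cdot x}$ are static solutions. So are
$$
X_\zeta:=\zeta e^{\zeta\cdot x},\qquad Y_\zeta:=\big((1+\beta_0)e_3-(1-\beta_0)x_3\zeta\big)e^{\zeta\cdot x}.
$$
Indeed, $\divv\sigma(u)=\Delta u+(1/\beta_0-1)\nabla\divv u$ at $z=0$, and
\begin{equation}\label{divY}
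\divv Y_\zeta=2\beta_0\zeta_3e^{\zeta\cdot x},\qquad \Delta Y_\zeta=-2(1-\beta_0)\zeta_3X_\zeta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:amp}]
By analyticity, $b_p^1=b_p^2$ for all $z>0$ and $\theta\in\Sp$. Lemma \ref{lem:hull} shows that
\begin{equation}\label{hulls}
h_{D_1}=h_{D_2}.
\end{equation}
By \eqref{four}, we also have $W_z^1=W_z^2$ on $\mathcal V(z)$.

Fix $\zeta\in\mathcal C$. For small $t\in\C$ put $\xi(t):=(\zeta_1,\zeta_2,\zeta_3\sqrt{1+t/\zeta_3^2})$, so that $\xi(t)\cdot\xi(t)=t$. If $a\cdot\zeta=0$, the wave
$$
v_{z,a}:=\Big(a-\frac{a\cdot\xi}{\xi_3}\,e_3\Big)e^{\xi\cdot x},\qquad\xi=\xi(\kappa^2),
$$
belongs to $\mathcal V(z)$ and tends to $ae^{\zeta\cdot x}$ as $z\to0$. Lemma \ref{lem:rank} gives $\ell^1(ae^{\zeta\cdot x})^2=\ell^2(ae^{\zeta\cdot x})^2$. The pairs $(\zeta,a)$ form a connected complex manifold. Hence there is a single sign $\varepsilon_0$ such that
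\begin{equation}\label{first}
\ell^1(ae^{\zeta\cdot x})=\varepsilon_0\,\ell^2(ae^{\zeta\cdot x})\qquad\mbox{for all }\zeta\in\mathcal C,\ a\cdot\zeta=0 .
\end{equation}

Next we compare the shear wave $v_{z,\zeta}$ with the pressure wave $\widetilde v_z:=\xi e^{\xi\cdot x}$, $\xi=\xi(\beta\kappa^2)$. In $C^1$ on bounded sets,
\begin{align*}
v_{z,\zeta}&=X_\zeta+\frac{\kappa^2}{2\zeta_3}(x_3\zeta-e_3)e^{\zeta\cdot x}+O(|\kappa|^4),\\
\widetilde v_z&=X_\zeta+\frac{\beta\kappa^2}{2\zeta_3}(x_3\zeta+e_3)e^{\zeta\cdot x}+O(|\kappa|^4).
\end{align*}
Thus $2\zeta_3\kappa^{-2}(\widetilde v_z-v_{z,\zeta})\to Y_\zeta$. Since the two waves have the same limit, $H^j(\widetilde v_z)-H^j(v_{z,\zeta})\to0$. It follows from \eqref{rank} that
$$
\zeta_3\kappa^{-2}\big(W^j_z(\widetilde v_z)-W^j_z(v_{z,\zeta})\big)
=\zeta_3\kappa^{-2}\,\ell^j_z(\widetilde v_z+v_{z,\zeta})\,\ell^j_z(\widetilde v_z-v_{z,\zeta})+o(1).
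$$
The left-hand side does not depend on $j$. Letting $z\to0$, we get
\begin{equation}\label{second}
\ell^1(X_\zeta)\,\ell^1(Y_\zeta)=\ell^2(X_\zeta)\,\ell^2(Y_\zeta),\qquad\zeta\in\mathcal C .
\end{equation}
We now show that $U_1=U_2$ for large $|x|$.

\emph{Case 1: $\ell^1(X_\zeta)$ does not vanish identically.} It is then nonzero on a dense subset of $\mathcal C$. By \eqref{first} and \eqref{second}, $\ell^1(Y_\zeta)=\varepsilon_0\ell^2(Y_\zeta)$ on $\mathcal C$. Lemma \ref{lem:span} shows that $\ell^1=\varepsilon_0\ell^2$ on all polynomial static solutions. Testing with $\iota$ and using \eqref{ell}, we find $\varepsilon_0=1$. For large $|x|$, the columns of $y\mapsto\Gamma_{0,c(0)}(x-y)$ have Taylor series which converge uniformly on $\overline D_1\cup\overline D_2$. Their homogeneous terms are static solutions. By \eqref{ell}, $S_{1,0}\varphi_1(x)=S_{2,0}\varphi_2(x)$.

\emph{Case 2: $\ell^1(X_\zeta)$ vanishes identically.} By \eqref{first}, so does $\ell^2(X_\zeta)$. Let $V_j:=-\Phi_0*\chi_{D_j}$, so that $\Delta V_j=\chi_{D_j}$. Lemma \ref{lem:equi} gives
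$$
\nabla^2V_j=\tfrac13I\quad\mbox{in }D_j,\qquad U_j=\iota+\tfrac34(3/\beta_0-4)\nabla V_j\quad\mbox{in }D_j^e .
$$
By \eqref{hulls} and Lemma \ref{lem:cap}, there is a ball $B$, centered on the boundary of the common convex hull, with $D_1\cap B=D_2\cap B\ne\emptyset$. The function $V_1-V_2$ is harmonic in the union of $B$ and the exterior of the hull, which is connected. Its Hessian vanishes in $D_1\cap B$, and hence in this whole union. Since $\nabla V_j$ tends to zero at infinity, $\nabla V_1=\nabla V_2$ outside the hull.

In both cases Lemma \ref{lem:static} yields $D_1=D_2$.
\end{proof}

The method also gives information on purely elastic solids. If $\mu$ and $K$ are positive constants, the scattered field is the unique solution satisfying Kupradze's radiation condition \cite{Kup}. Up to a scaling of the frequency, the amplitudes then depend on the material only through the ratio $c\in(0,\sqrt3/2)$ of the wave speeds, or equivalently the Poisson ratio.

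\begin{corollary}\label{cor:lossless}
Let $D_1\ne D_2$ be cavities. The set of ratios $c$ for which their purely elastic amplitudes $b_p,b_s$ coincide on some interval of frequencies and some open set of directions has no accumulation point in $(0,\sqrt3/2)$.
\end{corollary}

\begin{proof}
For $c\in(0,\sqrt3/2)$ and $\kappa\ge0$ the energy is positive, so $\A_j(\kappa,c)$ is invertible as in Lemma \ref{lem:A}. Hence its inverse is meromorphic in $\kappa\in\C$, and \eqref{bT} holds off a discrete set of frequencies. If $c$ belongs to the set in question, then $T^1_{\kappa,c}-T^2_{\kappa,c}$ vanishes on the waves \eqref{waves} identically in $\kappa,\theta,y$.

Suppose that such ratios accumulate at $c_0$. Let $\mathcal U$ be the set of $c\in\C$ with $c\neq0$, $c^4\ne1$ for which both $\A_j(0,c)$ are invertible. It is connected by the analytic Fredholm theorem, and it contains $\pm c_0$. The Taylor coefficients of the above difference at $\kappa=0$ are holomorphic in $c\in\mathcal U$, so they vanish identically. This gives \eqref{four} with $\kappa(z)=z$ and $c(z)=c_0$. It also gives $b_p^1=b_p^2$ for $c=c_0$ and $\kappa>0$, and therefore \eqref{hulls}. Once \eqref{four} and \eqref{hulls} are known, the proof of Theorem \ref{th:amp} makes no use of \eqref{A}. Thus $D_1=D_2$, a contradiction.
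\end{proof}

\begin{remark}
For one fixed lossless material, continuation in the frequency changes the sign of $\kappa$ but not that of $c$. The square in \eqref{rank} is then replaced by a sum of six squares, and our argument does not apply.
\end{remark}

\section{Unique determination of cavities from intensities}\label{sec:int}

We now suppose that only the moduli of the echoes are measured. Analyticity in the frequency was used for phase retrieval in lossless media by Klibanov \cite{Kli}. In a viscous solid the amplitudes are under control in a sector wider than a half-plane, and this removes the need for geometric assumptions.

\begin{theorem}[Uniqueness with phaseless data]\label{th:int}
Assume \eqref{prony}, \eqref{A} and $\eta_\mu,\eta_K>0$. Let $D_1,D_2$ be cavities such that
$$
|b^1_p(-i\omega,\theta)|=|b^2_p(-i\omega,\theta)|,\qquad |b^1_s(-i\omega,\theta,a)|=|b^2_s(-i\omega,\theta,a)|
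$$
for all $\omega\in\mathcal I$, $\theta\in\Theta$ and unit vectors $a\perp\theta$. Then $D_1=D_2$.
\end{theorem}

Throughout this section $\eta_\mu,\eta_K>0$. Let
$$
\Lambda_0:=\{z\neq0:|\arg z|<3\pi/4\},\qquad\Lambda:=\{z\in\Lambda_0:|z|>R_0\},
$$
with $R_0$ large. As $z\to\infty$ in $\Lambda$, we have $K/\mu\to\eta_K/\eta_\mu>0$ and
$$
\kappa_\alpha=g_\alpha\sqrt z+O(|z|^{-1/2}),\qquad g_\alpha>0 .
$$
In particular $\re\kappa_\alpha\ge C^{-1}|z|^{1/2}$. Multiplying by $e^{-i(\arg z)/2}$, taking real parts and using Korn's inequality, we obtain
\begin{equation}\label{coer}
|E_\Omega(u,\overline u)|\ge C^{-1}\big(\|\nabla u\|^2_{L^2(\Omega)}+|z|\,\|u\|^2_{L^2(\Omega)}\big),\qquad z\in\Lambda,\quad\Omega=D,\,D^e .
\end{equation}
As in Lemma \ref{lem:A}, $\A$ is invertible for $z\in\Lambda$. Hence the amplitudes extend holomorphically to $\Lambda$, and \eqref{energy} remains valid there. Fix $\alpha$, $\theta$ and, if $\alpha=s$, the polarization $a$. We write $b(z)$ for the amplitude and $h=h_D(\theta)$. By \eqref{energy} and \eqref{coer},
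\begin{equation}\label{upper}
|b(z)|\le C|z|\,e^{2h\re\kappa_\alpha(z)},\qquad z\in\Lambda .
\end{equation}

\begin{lemma}\label{lem:scale}
As $R\to\infty$, the functions $z\mapsto R^{-1/2}\log|b(Rz)|$ converge to $2g_\alpha h\re\sqrt z$ in $L^1_{loc}(\Lambda_0)$. The number of zeros of $b$ in $\{\re z\ge0,\ |z|\le R\}$ is $o(\sqrt R)$.
\end{lemma}

\begin{proof}
We use the following compactness theorem \cite[Theorem 4.1.9]{Hor}. Let a sequence of subharmonic functions on a connected open set be locally uniformly bounded above. Then either it tends to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$ to a subharmonic function which majorizes the pointwise upper limit of that subsequence.

The functions $f_R(z):=R^{-1/2}\log|b(Rz)e^{-2h\kappa_\alpha(Rz)}|$ are subharmonic on sets exhausting $\Lambda_0$. By \eqref{upper}, $f_R\le o(1)$ on compact sets. By Lemma \ref{lem:hull}, $f_R(1)\to0$. So every sequence $R\to\infty$ has a subsequence along which $f_R$ converges to a subharmonic function $f\le0$ with $f(1)=0$. The maximum principle gives $f=0$, which proves the first assertion. Applying the Laplacian, we see that $b$ has $o(\sqrt R)$ zeros in $\{\re z\ge0,\ R\le|z|\le2R\}$. Summation over dyadic values of $R$ completes the proof.
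\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $h_{D_1}=h_{D_2}$. There is a nonempty open set $\Theta_0\subset\Sp$ such that, for $\theta\in\Theta_0$ and each of the waves \eqref{plane}, we have for some $\gamma>0$
\begin{equation}\label{close}
|b^1(z)-b^2(z)|\le C\,e^{2h\re\kappa_\alpha(z)-\gamma|z|^{1/2}},\qquad z\in\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Take $x_0,\theta_0,r_0$ from Lemma \ref{lem:cap}. Let $\mathcal B_k$ be the open ball of center $x_0$ and radius $kr_0/3$. By compactness, there are $\delta_0>0$ and a neighborhood $\Theta_0$ of $\theta_0$ such that
$$
\theta\cdot x\le h-\delta_0\qquad\mbox{for }\theta\in\Theta_0,\quad x\in(\overline D_1\cup\overline D_2)\setminus\mathcal B_1 .
$$
Put $v:=e^{-h\kappa_\alpha}v_\alpha$ and let $u_j$ be the field scattered by $D_j$. We write $\approx$ for equality up to $O(e^{-\gamma|z|^{1/2}})$ with some $\gamma>0$. The norms $\|v\|_{C^1(\overline D_j)}$ and $\|u_j\|_{H^1(D_j^e)}$ are $O(|z|^{1/2})$. Moreover $v\approx0$ and $\nabla v\approx0$ on $\overline D_j\setminus\mathcal B_1$. In particular $E_{D_1}(v,v)\approx E_{D_2}(v,v)$.

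To localize $u_j$ we use Agmon's weighted estimate. Let
$$
\phi(x):=\exp\big(\tau|z|^{1/2}\min\{1,\dist(x,\mathcal B_1)\}\big),\qquad w:=\phi u_j,\qquad 0<\tau\le1 .
$$
Testing \eqref{energy} with $\phi\overline w$ gives
$$
\langle\phi Nv,\overline w\rangle=E_{D_j^e}(\phi^{-1}w,\phi\overline w)=E_{D_j^e}(w,\overline w)+O(\tau)\big(\|\nabla w\|_{L^2}^2+|z|\,\|w\|_{L^2}^2\big).
$$
For small fixed $\tau$ the error is absorbed by \eqref{coer}, and $\|\phi Nv\|_{L^2(\partial D_j)}\le C|z|^{1/2}$. Hence $\|w\|_{H^1}\le C|z|^{1/2}$, so that $u_j\approx0$ in $H^1(D_j^e\setminus\overline{\mathcal B_2})$.

Choose $\chi\in C_c^\infty(\mathcal B_3)$ with $\chi=1$ on $\mathcal B_2$. The cavities coincide in $\mathcal B_3$, so $\chi u_1$ is an admissible test function for $D_2$. Therefore
$$
\int_{\partial D_1}Nv\cdot u_1\,ds\approx\int_{\partial D_2}Nv\cdot\chi u_1\,ds=E_{D_2^e}(u_2,\chi u_1)\approx E_{D_2^e\cap\mathcal B_3}(\chi u_2,\chi u_1).
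$$
The last expression is symmetric in the indices $1,2$. Now \eqref{close} follows from the first identity in \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:int}]
On the imaginary axis we have $|b^j(z)|^2=b^j(z)b^j(-z)$. By analyticity, the identity
\begin{equation}\label{mod}
b^1(z)\,b^1(-z)=b^2(z)\,b^2(-z)
\end{equation}
holds for all directions and polarizations. It is valid near the imaginary axis and in $\Lambda\cap(-\Lambda)$. Taking logarithms of the moduli and applying Lemma \ref{lem:scale}, we get
$$
\big(h_{D_1}(\theta)-h_{D_2}(\theta)\big)\big(\re\sqrt z+\re\sqrt{-z}\big)=0,\qquad \pi/4<\arg z<3\pi/4 .
$$
Thus $h_{D_1}=h_{D_2}$, and Lemma \ref{lem:local} applies.

Fix $\theta\in\Theta_0$ and one of the waves \eqref{plane}. By \eqref{mod}, the formulas
$$
r(z):=\frac{b^1(z)}{b^2(z)}\quad(\re z\ge0),\qquad r(z):=\frac{b^2(-z)}{b^1(-z)}\quad(\re z\le0)
$$
define a meromorphic function on $\C$. By Lemma \ref{lem:scale} it has $o(\sqrt R)$ poles in $|z|\le R$. Suppose that $r\not\equiv1$. Jensen's formula then gives
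\begin{equation}\label{jensen}
\frac1{2\pi}\int_0^{2\pi}\log|r(Re^{it})-1|\,dt\ge-o(\sqrt R).
\end{equation}
On the other hand, for large $z$ with $\re z\ge0$, \eqref{close} yields
\begin{align*}
\log|r(z)-1|&\le C-\gamma|z|^{1/2}-\log|b^2(z)e^{-2h\kappa_\alpha(z)}|,\\
\log|r(-z)-1|&\le C-\gamma|z|^{1/2}-\log|b^1(z)e^{-2h\kappa_\alpha(z)}| .
\end{align*}
By Lemma \ref{lem:scale}, the last terms have mean value $o(\sqrt R)$ over $\{\re z\ge0,\ R\le|z|\le2R\}$. The mean value of $\log|r-1|$ over the annulus $R\le|z|\le2R$ is therefore at most $-\gamma\sqrt R+o(\sqrt R)$. This contradicts \eqref{jensen}.

Hence $r\equiv1$. We have shown that $b_p^1=b_p^2$ and $b_s^1=b_s^2$ for all frequencies and all $\theta\in\Theta_0$. Theorem \ref{th:amp} gives $D_1=D_2$.
\end{proof}

\section{Appendix}\label{sec:app}

\begin{lemma}\label{lem:cap}
Let $D_1,D_2$ be cavities with $h_{D_1}=h_{D_2}$. There exist $x_0\in\partial D_1\cap\partial D_2$, $\theta_0\in\Sp$ and $r_0>0$ such that the cavities coincide in $\{|x-x_0|<r_0\}$, and $\theta_0\cdot x<\theta_0\cdot x_0$ for all $x\in(\overline D_1\cup\overline D_2)\setminus\{x_0\}$.
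\end{lemma}

\begin{proof}
The sets $\overline D_j$ have the same convex hull. Let $x_0$ be a point of the hull with maximal norm, and $\theta_0:=x_0/|x_0|$. The strict inequality is clear. As an extreme point, $x_0$ lies on both boundaries. Take $\theta_0$ as the vertical direction. Near $x_0$, each $D_j$ is the region below a smooth graph. The graph has a negative definite Hessian at $x_0$, because $D_j\subset\{|x|<|x_0|\}$. Its tangent planes at points close to $x_0$ therefore support $\overline D_j$: near $x_0$ by concavity, and away from $x_0$ by the strict inequality and compactness. Hence both graphs coincide near $x_0$ with the upper boundary of the hull.
\end{proof}

In the rest of the appendix $\kappa=0$ and $\beta=\beta_0\in(0,3/4)$.

\begin{lemma}\label{lem:span}
Let $\ell$ be a compactly supported vector distribution which annihilates $Y_\zeta$ and $ae^{\zeta\cdot x}$ for all $\zeta\in\mathcal C$ and $a\cdot\zeta=0$. Then $\ell$ annihilates every polynomial static solution.
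\end{lemma}

\begin{proof}
Replacing $\zeta$ by $t\zeta$ and expanding in $t$, we see that $\ell$ annihilates the homogeneous Taylor terms of these fields. Recall that the powers $(\zeta\cdot x)^n$, $\zeta\in\mathcal C$, span the homogeneous harmonic polynomials of degree $n$.

Let $v$ be a homogeneous polynomial solution of degree $n$. Its divergence is harmonic. By \eqref{divY}, we may subtract Taylor terms of fields $Y_\zeta$ and assume that $\divv v=0$. Then $\Delta v=0$, and $\curl v$ is the gradient of a harmonic polynomial of degree $n$. Since
$$
\curl\big((e_3\times\zeta)(\zeta\cdot x)^n\big)=-\zeta_3\nabla(\zeta\cdot x)^n,
$$
a second subtraction achieves $\divv v=0$ and $\curl v=0$. Now $v$ is the gradient of a harmonic polynomial, and thus a combination of the fields $\zeta(\zeta\cdot x)^n$.
\end{proof}

The next lemma identifies the degenerate case of Theorem \ref{th:amp}. Sets whose Newtonian potential has a constant Hessian in their interior arise in Eshelby's problem, and they may be disconnected; see \cite{LiuL}. The proof uses the equality case of Tartar's inequality for divergence-free matrix fields \cite{Tar}.

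\begin{lemma}\label{lem:equi}
Let $D$ be a cavity with $\ell_0(X_\zeta)=0$ for all $\zeta\in\mathcal C$. Put $q:=3/\beta-4$, $\varphi:=Q_0\iota$, $w:=S\varphi$ and $V:=-\Phi_0*\chi_D$. Then $\nabla^2V=I/3$ in $D$ and $w=\frac{3q}4\nabla V$ in $D^e$.
\end{lemma}

\begin{proof}
We have $\sigma(\iota)=qI$ with $q>0$. By \eqref{series},
\begin{equation}\label{divw}
\divv w(x)=-\beta\int_{\partial D}\varphi(y)\cdot\nabla_y\Phi_0(x-y)\,ds(y).
\end{equation}
By \eqref{ell} and the assumption, $\varphi$ annihilates the gradients of all harmonic polynomials. So $\divv w=0$ for large $|x|$, and by analyticity in all of $D^e$.

We compute the flux $f:=\langle w,\nu\rangle$. For $|y|<R$ one has $\int_{|x|<R}\Phi_0(x-y)\,dx=R^2/2-|y|^2/6$. Integrating \eqref{divw} over a large ball therefore gives $f=\beta\ell_0(\iota)/3$. On the other hand, \eqref{energy} gives $\ell_0(\iota)=3q|D|+qf$. Hence $f=3q|D|/4$.

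Define $\Sigma:=\sigma(w)=2e(w)$ in $D^e$ and $\Sigma:=-qI$ in $D$. Then $\Sigma\in L^2(\R^3)^{3\times3}$ is symmetric and $\tr\Sigma=-3q\chi_D$. Since $N^+w=-q\nu$, we also have $\divv\Sigma=0$ in $\R^3$. As $E_{D^e}(w,w)=qf$, we find
$$
\int_{\R^3}|\Sigma|^2dx=2qf+3q^2|D|=\frac92q^2|D|=\frac12\int_{\R^3}(\tr\Sigma)^2dx .
$$
The Fourier transform $\widehat\Sigma(\xi)$ is symmetric and annihilates $\xi$. By the Cauchy--Schwarz inequality, $|\widehat\Sigma|^2\ge\frac12|\tr\widehat\Sigma|^2$, with equality only if $\widehat\Sigma=\frac12(\tr\widehat\Sigma)(I-\xi\xi^\top/|\xi|^2)$. Plancherel's identity forces equality almost everywhere, that is,
$$
\Sigma=\frac{3q}2\big(\nabla^2V-\chi_DI\big).
$$
In $D$ this gives $\nabla^2V=I/3$. In $D^e$ it shows that $w-\frac{3q}4\nabla V$ is a rigid motion, which vanishes because it decays at infinity.
\end{proof}

That one static field determines a cavity is well known; see, e.g., Morassi \& Rosset \cite{MR}. We include a proof of the version used above.

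\begin{lemma}\label{lem:static}
If $U_1=U_2$ for large $|x|$, then $D_1=D_2$.
\end{lemma}

\begin{proof}
By analyticity, $U_1=U_2$ in the unbounded component $\Omega$ of $D_1^e\cap D_2^e$. Let $d_j:=\dist(\cdot,D_j)$ and $\chi_t:=t^{-1}\min\{d_1,d_2,t\}\,\chi_\Omega$ for small $t>0$. This function is Lipschitz and vanishes outside $\Omega$. Hence
$$
\int_\Omega\sigma(U_1):\nabla(\chi_tw)\,dx=0\qquad\mbox{for all }w\in C_c^\infty(\R^3)^3 .
$$
The set where $\nabla\chi_t\ne0$ has measure $O(t)$. Almost everywhere on it, $\nabla\chi_t=\nabla d_j/t$ for some $j$ with $d_j<t$. There $\sigma(U_1)\nabla d_j=\sigma(U_j)\nabla d_j=O(t)$, since $U_j$ is smooth up to $\partial D_j$ and traction-free. Letting $t\to0$ gives $\int_\Omega\sigma(U_1):\nabla w\,dx=0$.

The same identity holds with $D_1^e$ in place of $\Omega$. We subtract the two, and choose $w$ equal to $U_1$ on the intersection of $D_1^e$ with a large ball. This yields $e(U_1)=0$ almost everywhere in $D_1^e\setminus\Omega$, a set which contains $D_2\setminus\overline D_1$. If the latter open set were nonempty, then $e(U_1)$ would vanish in $D_1^e$ by analyticity. This is impossible, because $e(U_1)\to I$ at infinity. Thus $D_2\subset\overline D_1$, and by symmetry $D_1=D_2$.
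\end{proof}

\end{document}
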